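\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\crit}{\underline{\alpha}}

\title{Tight Bounds for Supermodular Contracts in Small Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal contracts for small teams whose actions are complements. Ezra, Feldman, Molina and Schlesinger recently proved that, for two agents and supermodular rewards, no deterministic polynomial-time algorithm achieves a finite approximation unless $\mathrm{P}=\mathrm{NP}$. We determine the query complexity of this problem. With $m$ actions in total, any finite approximation requires $\Omega(2^{m/2})$ value queries, unconditionally and even with randomization. Conversely, $2^{m/2}\poly(m)$ queries suffice to find an optimal contract.

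For every fixed number $n\ge2$ of agents we prove two more bounds, tight up to factors polynomial in the input size. Additive error $\eps$ costs $\eps^{-(n-1)}$ queries, and exact optimization costs $K$ queries, where $K$ is the number of critical contracts of greatest equilibria. In terms of $m$ alone, the complexity for $n$ agents of equal size lies between $2^{m-O(m\log n/n)}$ and $2^{m-m/n}\poly(m)$. Finally, we show that two-agent inapproximability already holds when the reward is the induced edge weight of a bipartite graph.
\end{abstract}

\section{Introduction}

In the multi-agent combinatorial-action model of D\"utting et al.~\cite{DEFK25}, a principal (she) hires $n$ agents for a project that either succeeds or fails. Each agent (he) privately takes a subset of his own costly actions, and a set function $f$ on all $m$ actions gives the probability of success. The principal promises each agent a share of the reward and recommends an equilibrium of the resulting game. The \emph{Optimal Contract Problem} asks for the shares and the equilibrium that are best for her.

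We consider supermodular $f$, so that actions complement one another. The single-agent problem, introduced in~\cite{DEFK21}, is then solvable in polynomial time~\cite{DFG24,DDPP24}. With many agents it is NP-hard to approximate, even for graph-based rewards~\cite{DDPP24}. Ezra, Feldman, Molina and Schlesinger~\cite{EFMS26} showed that two agents already rule out every finite approximation, unless $\mathrm{P}=\mathrm{NP}$. They trace the difficulty to the number of \emph{critical contracts}, the least payment vectors that sustain a given action profile, and construct instances with $2^{\Omega(\sqrt m)}$ of them. They also give an exact algorithm that is polynomial in the number of critical contracts, and an additive approximation scheme that evaluates $O((n/\eps)^n)$ contracts.

These results leave a wide range of possibilities. The hardness is conditional. Moreover, the reduction spends $\Theta(k^2)$ actions on a \textsc{Subset Sum} instance with $k$ integers, so it is compatible with an algorithm running in time $2^{O(\sqrt m)}$. This leads to our main question.

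\begin{center}
\emph{How expensive is the search for a good contract in a small team with complementary actions?}
\end{center}

\subsection{Our Results}

Throughout, rewards are supermodular and the agents own $m_1\ge\dots\ge m_n$ actions. Table~\ref{tab} summarizes our bounds. Our query lower bounds hold for randomized algorithms. Up to a factor $\poly(m)$, they also hold when demand queries and equilibrium selection are available.

\paragraph{Two Agents (Tight Exponential Bound).}
Our main result replaces the NP-hardness of~\cite{EFMS26} by an unconditional bound with the optimal exponent, for every division of the actions.

\begin{introtheorem}[Two-agent query complexity; Theorems~\ref{thm:actions} and~\ref{thm:enumerate}]
For two agents, every algorithm making $q$ value queries has an instance with positive optimum on which it obtains positive utility with probability at most $4(q+1)/2^{m_2}$. An optimal contract can be found deterministically with $2^{m_2}\poly(m)$ value queries.
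\end{introtheorem}

In particular, $q$ queries give at best an $\Omega(2^{m_2}/q)$-approximation in expectation, and random sampling matches this up to polynomial factors. The same construction raises the $2^{\Omega(\sqrt m)}$ critical contracts of~\cite{EFMS26} to $\Omega(2^{m/2})$. For greatest equilibria, this is optimal up to a factor $O(m)$.

\paragraph{Larger Teams (Tight Dependence on Accuracy and on Critical Contracts).}
Let $K$ be the number of critical contracts of greatest equilibria, and let $L$ bound the bit length of costs and rewards.

\begin{introtheorem}[Any fixed team size; Theorems~\ref{thm:accuracy}, \ref{thm:additive} and~\ref{thm:linear}]
Fix $n\ge2$.
\begin{enumerate}
\item Additive error $\eps$ requires $\Omega(\eps^{-(n-1)})$ value queries, already with $\poly(\log(1/\eps))$ actions. It is achievable with $\eps^{-(n-1)}\poly(m,\log(1/\eps))$ queries.
\item An optimal contract can be found in time $K\cdot\poly(m,L)$, and any finite approximation requires $\Omega(K/m)$ value queries.
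\end{enumerate}
\end{introtheorem}

\paragraph{Larger Teams (Dependence on the Number of Actions).}
The two-agent bound extends exactly to teams with one large agent, and approximately to other teams.

\begin{introtheorem}[Arbitrary teams; Theorems~\ref{thm:actions} and~\ref{thm:enumerate}]
An optimal contract can be found with $2^{m-m_1}\poly(m)$ value queries. If $m_2\ge2$, any finite approximation requires $\Omega(2^{m-m_1})$ queries when $m_1\ge m/2$, and $\Omega(2^{m-m_1(1+\frac12\log_2n)})$ queries in general.
\end{introtheorem}

Here our bounds do not always match. For three agents of equal size, for example, we place the complexity between $3^{m/3}$ and $4^{m/3}$, up to polynomial factors. The exact exponent remains open when no agent owns half of the actions.

\paragraph{Graph-Based Rewards (Hardness at Degree Two).}
The hard reward in~\cite{EFMS26} is a polynomial of degree three. Degree two suffices, and the reduction needs only linearly many actions.

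\begin{introtheorem}[Bipartite graphs; Theorem~\ref{thm:graph}]
Let two agents own the two sides of a weighted bipartite graph, and let the reward be the induced edge weight. Deciding whether the principal can obtain positive utility is NP-hard, and under the Exponential Time Hypothesis it cannot be done in time $2^{o(m)}\poly(L)$.
\end{introtheorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Ezra et al.~\cite{EFMS26} & This paper\\
\midrule
Two agents, finite approximation & NP-hard & $2^{m/2}$ queries\\
Two agents, largest possible $K$ & at least $2^{\Omega(\sqrt m)}$ & $2^{m/2}$\\
Fixed $n$, additive error $\eps$ & at most $\eps^{-n}$ queries & $\eps^{-(n-1)}$ queries\\
Fixed $n$, exact optimum & polynomial in all critical contracts & $K$ queries\\
\bottomrule
\end{tabular}
\caption{Every entry in the last column is both an upper bound and a worst-case lower bound, up to factors polynomial in the input size. The exact algorithm of~\cite{EFMS26} is polynomial also when $n$ grows, whereas ours is not.}
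\label{tab}
\end{table}

\subsection{Our Techniques}

\paragraph{Encoding Many Candidates with Few Actions.}
We start from an idea of~\cite{EFMS26}, who encode subsets by a Cantor set of contracts with the same total payment. Exponential behavior with two parameters was shown earlier for monotone minimum cuts~\cite{ALM22}. In~\cite{EFMS26}, every dependence of a later choice on an earlier one uses its own gadget, which accounts for the quadratic size. We instead place the actions on rapidly decreasing scales. The share required for an action may then be an essentially arbitrary nonincreasing function of the earlier actions, at no cost in extra actions. We use this freedom to realize any tree of payment vectors in which the principal can afford each node but never two siblings.

\paragraph{Hiding One Candidate.}
Hiding a special set among many is a standard method, used for contracts in~\cite{DFGR26,FSS26} and for gross substitutes rewards in~\cite{EFMS26}. Supermodularity permits only a tiny change at the hidden set. We amplify this change along a path of nearly indifferent actions, which extends the three-edge gadget of~\cite{EFMS26}. As in their reduction, one action is required for any positive reward. A path of four actions gives the tight bound in $m$, and a longer path gives the tight bound in $\eps$.

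\paragraph{Graph-Based Rewards.}
We use a complete bipartite graph with product weights, with a matching removed. Every profitable equilibrium selects exactly one endpoint of each removed edge, and so encodes a subset. Two verifier actions, as in~\cite{EFMS26}, then test its sum.

\section{Model and Preliminaries}

The agents own disjoint action sets $T_1,\dots,T_n$ with union $T$, where $m_i=|T_i|$ and $m=|T|$. For a profile $S\subseteq T$, write $S_i=S\cap T_i$ and $S_{-i}=S\setminus T_i$. Costs $c$ are additive and nonnegative. The reward $f:2^T\to[0,1]$ is monotone and supermodular, with $f(\emptyset)=0$, and is accessed by value queries. Dividing $f$ and $c$ by a common constant preserves equilibria, so our constructions may be normalized at the end.

Under a contract $\alpha\in[0,1]^n$, agent $i$ has utility $\alpha_if(S)-c(S_i)$, and the principal has utility $(1-\|\alpha\|_1)f(S)$. The contract is \emph{feasible} if $\|\alpha\|_1\le1$. A \emph{solution} is a contract together with a pure Nash equilibrium of it, and $\OPT$ is the largest principal utility of a solution. An algorithm \emph{succeeds} if it returns a solution of positive utility. When $\OPT>0$, any finite approximation must succeed.

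The contracts at which a profile $S$ is an equilibrium form a closed box. If the box is nonempty, its least element $\crit(S)$ is the \emph{critical contract} of $S$. We use the following known results.

\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] At share $t$, agent $i$ has a greatest best response $\BR_i(t,S_{-i})$, and it is nondecreasing in both arguments~\cite{Topkis79}, \cite[Section~3.3]{EFMS26}.
\item[(b)] Every contract has a greatest equilibrium $S^+(\alpha)$, which is nondecreasing in $\alpha$. It is the limit of iterating greatest best responses from $T$, and can be computed with $\poly(m)$ value queries~\cite[Sections~3.1 and~3.3]{EFMS26}.
\item[(c)] For fixed $S_{-i}$, the sets $\BR_i(t,S_{-i})$ with $t\in[0,1]$ form a chain of at most $m_i+1$ sets. These sets, and the least share giving each, can be computed with $\poly(m)$ value queries by the single-agent breakpoint enumeration of~\cite{DFG24,DDPP24}.
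\end{enumerate}
The computations in (b) and (c) take time $\poly(m,L)$ on numbers of at most $L$ bits.
\end{fact}

If $S=S^+(\alpha)$, then each $S_i$ belongs to agent $i$'s chain against $S_{-i}$. By~(a), $\crit_i(S)$ is the least share at which it appears there. Also $S\subseteq S^+(\crit(S))\subseteq S^+(\alpha)=S$, so distinct greatest equilibria have distinct critical contracts. We let $K$ be their number, over all $\alpha\in[0,1]^n$. Since $f$ is monotone, some optimal solution has the form $(\crit(S),S)$, with $S$ a greatest equilibrium and $\crit(S)$ feasible.

By~(b), equilibrium selection at a feasible contract costs $\poly(m)$ value queries. So does a demand query, which is a submodular minimization problem~\cite{IO09}. It therefore suffices to prove lower bounds for value queries.

\begin{observation}\label{obs:stable}
If no agent gains under $\alpha$ by dropping a subset of his actions from $S$, then $S\subseteq S^+(\alpha)$.
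\end{observation}

\begin{proof}
Let $Y\supseteq S$ and $R=\BR_i(\alpha_i,Y_{-i})$. By supermodularity, adding $S_i\setminus R$ to $R\cup Y_{-i}$ raises the reward by at least $f(S)-f(S\setminus(S_i\setminus R))$. By assumption, agent $i$'s share of this amount covers $c(S_i\setminus R)$. Hence $R\cup S_i$ is also a best response, and $S_i\subseteq R$. The iteration in Fact~\ref{fact}(b) therefore never removes an action of $S$.
\end{proof}

\section{Query Lower Bounds}

This section proves the following two theorems.

\begin{theorem}\label{thm:actions}
Let $n\ge2$ and $m_1\ge\dots\ge m_n$, with $m_2\ge2$. For every randomized algorithm making at most $q$ value queries, there is an instance with these sizes and $\OPT>0$ on which it succeeds with probability at most $(q+1)/\Lambda$. Here we may take
\begin{enumerate}
\item $\Lambda=2^{m-m_1-2}$, if $m_1\ge m/2$;
\item $\Lambda=\binom{n}{\lfloor n/2\rfloor}^{m/n-2}$, if all sizes are equal;
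\item $\Lambda=2^{m-4}(2\sqrt n)^{-m_1}$, in all cases.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:accuracy}
Fix $n\ge2$. Any randomized algorithm that returns a solution of utility at least $\OPT-\eps$ with probability at least $2/3$ makes $\Omega(\eps^{-(n-1)})$ value queries, even on instances with $\poly(\log(1/\eps))$ actions.
\end{theorem}

\paragraph{Proof overview.}
Section~\ref{sec:selectors} defines trees of payment vectors, which we call selectors. Sections~\ref{sec:construction} and~\ref{sec:analysis} turn any selector into a hard family with one instance per leaf. Sections~\ref{sec:product} and~\ref{sec:digits} construct the selectors needed for the two theorems.

\subsection{Selectors}\label{sec:selectors}

Write $\vee$ for the coordinatewise maximum.

\begin{definition}[Selector]\label{def:selector}
A \emph{selector of resolution $N$} is a finite rooted tree with all leaves at the same depth, whose nodes carry labels $p^v\in\mathbb Z_{\ge0}^n$ such that
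\begin{enumerate}
\item the root has label $0$, and labels are coordinatewise nondecreasing from parent to child;
\item $\|p^v\|_1\le N-1$ for every node $v$;
\item $\|p^u\vee p^v\|_1\ge N$ for all distinct siblings $u,v$.
\end{enumerate}
\end{definition}

If an edge into depth $r$ raises coordinate $i$ by $d>0$, we say that it \emph{uses the item} $(r,i,d)$. This item will be an action of agent $i$. Many edges may use the same item, which is how few actions encode many leaves. Let $X_v$ be the set of items used on the path from the root to $v$. A set $X$ of items \emph{covers} $v$ if $X_v\subseteq X$. For an item $j=(r,i,d)$, define its \emph{threshold}
\[
\theta_j(X)=\min\Bigl(\{N\}\cup\{p_i^v+d:\ v\text{ has depth }r-1\text{ and }X\text{ covers }v\}\Bigr).
\]
It lies in $[1,N]$, is nonincreasing in $X$, and depends only on items of depth less than $r$.

\begin{lemma}\label{lem:selector}
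\begin{enumerate}
\item[(a)] If $v$ is a leaf and $j\in X_v\cap T_i$, then $\theta_j(X_v)\le p_i^v$.
\item[(b)] If $X$ covers two distinct leaves, then $\sum_i\max_{j\in X\cap T_i}\theta_j(X)\ge N$, where an empty maximum is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), the set $X_v$ covers the parent endpoint of the edge that uses $j$. So $\theta_j(X_v)$ is at most the $i$th coordinate of the child endpoint, which is at most $p_i^v$.

For~(b), let $r$ be the least depth at which $X$ covers two nodes $u,v$. Covering a node implies covering its ancestors. Hence $X$ covers exactly one node at each smaller depth, and $u,v$ are siblings. If $p_i^u>0$, consider the last edge on the path to $u$ that raises coordinate $i$. Its item $j\in X\cap T_i$ has $\theta_j(X)=p_i^u$. The same holds for $v$, so the sum is at least $\|p^u\vee p^v\|_1\ge N$.
\end{proof}

\subsection{Construction of the Hard Family}\label{sec:construction}

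Fix a selector with at least two leaves. Number its items $1,\dots,M$ in order of nondecreasing depth, so that $\theta_j(X)$ depends only on $X\cap[j-1]$. Set
\[
\delta=\frac1{4nNM},\qquad \eta=\frac{\delta}{4N},\qquad w_0=\eta^{M+1}.
\]
There are two more parameters, a width $0<\Delta\le1/32$ and a length $\ell\ge4$. Let $w_s=w_0/(8\Delta)^s$ for $1\le s<\ell$, and let $w_\ell=0$. We require $w_{\ell-1}\ge\Delta^{-2}$. Since $w_0$ does not depend on $\Delta$, either of the following choices works:
\[
\text{\emph{short}: }\ \ell=4,\ \Delta=w_0/512;
\qquad\qquad
\text{\emph{long}: }\ \Delta=1/32,\ \ell=O(M\log(nNM)).
\]
Put $\mu=\Delta/N$ and $\beta=(1-\Delta)/2+\mu/4$. The \emph{base shares} are $b_1=b_2=\beta$ and $b_i=0$ for $i\ge3$. They satisfy
\begin{equation}\label{eq:budget}
\|b\|_1+\mu(N-1)=1-\mu/2,\qquad \|b\|_1+\mu N=1+\mu/2.
\end{equation}

\paragraph{Items.}
For an item $j$ of agent $i$, define its intended share and its cost by
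\[
t_j(X)=b_i+\mu\theta_j(X)\in[b_i+\mu,\ b_i+\Delta],
\qquad
c_j=\eta^j(b_i+\Delta)^2/\Delta .
\]
The reward of a set $X$ of items is
\[
F(X)=\sum_{j\in X}\Bigl(\frac{c_j}{t_j(X)}+\delta\eta^j\,|X\cap[j-1]|\Bigr).
\]

\paragraph{Signal.}
Let $\A$ be a set of leaves, which we call \emph{accepted}. Let $\chi_\A(X)=1$ if $X$ covers an accepted leaf or covers two distinct leaves, and let $\chi_\A(X)=0$ otherwise. This function is monotone.

\paragraph{Amplifier.}
Add actions $z_1,\dots,z_\ell$, owned alternately by agents 1 and 2, with costs $c(z_s)=\beta(w_{s-1}+w_s)$. For a profile $S$, let $X$ be its set of items, and write $z_s$ also for the indicator of $z_s\in S$. Define
\[
G(S)=F(X)+w_0z_1\chi_\A(X),
\qquad
f_\A(S)=z_\ell\,G(S)+\sum_{s=1}^{\ell-1}w_sz_sz_{s+1}.
\]
Only the signal depends on $\A$. All costs are positive, and all numbers have bit length polynomial in $M$, $\ell$ and $\log(nN)$.

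\begin{lemma}\label{lem:valid}
The function $f_\A$ is monotone and supermodular, with $G\le\Delta w_{\ell-1}$ and $f_\A\le2w_{\ell-1}$. Moreover, for every item $j\in S$,
\begin{equation}\label{eq:marginal}
G(S)-G(S\setminus\{j\})\le c_j/t_j(X)+\delta M\eta^j .
\end{equation}
\end{lemma}

\begin{proof}
The quantity $c_j/t_j(X)$ is nondecreasing in $X$, so every term of $f_\A$ is nonnegative and monotone. Since $(b_i+\Delta)/(b_i+\mu)\le N$ and $b_i+\Delta\le1$, this quantity is at most $N\eta^j/\Delta$. Its range has length at most
\[
\frac{c_j\,\Delta}{(b_i+\mu)(b_i+\Delta)}\le N\eta^j .
\]
We also have, for every $j\in[M]$,
\begin{equation}\label{eq:tail}
w_0+\sum_{l=j+1}^M(N+\delta)\eta^l\le2N\sum_{l>j}\eta^l\le4N\eta^{j+1}=\delta\eta^j .
\end{equation}

Removing $j$ deletes its own summand of $F$, which is at most $c_j/t_j(X)+\delta(M-1)\eta^j$. It leaves earlier summands unchanged, lowers each later summand $l$ by at most $(N+\delta)\eta^l$, and lowers the signal term by at most $w_0$. Now~\eqref{eq:tail} gives~\eqref{eq:marginal}.

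For supermodularity, consider the second difference of $G$ in two items $j'<j$. Summands before $j$ contribute zero, since they do not depend on $j$. Summand $j$ contributes at least $\delta\eta^j$. Each later summand $l$ contributes at least $-N\eta^l$, and the signal term contributes at least $-w_0$. By~\eqref{eq:tail}, the total is nonnegative. The second difference in an item and $z_1$ is nonnegative because $\chi_\A$ is monotone. Thus $G$ is supermodular. It is also nonnegative, monotone and independent of $z_\ell$, so $z_\ell G$ is supermodular. So are the remaining terms of $f_\A$.

Finally, $G\le(2N/\Delta)\sum_{j\ge1}\eta^j\le\delta/\Delta\le\Delta w_{\ell-1}$. The weights $w_0,\dots,w_{\ell-1}$ grow by a factor of at least four at each step, so $f_\A\le(\Delta+4/3)w_{\ell-1}\le2w_{\ell-1}$.
\end{proof}

\subsection{Equilibrium Analysis}\label{sec:analysis}

\begin{lemma}[Completeness]\label{lem:complete}
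Let $v\in\A$ and $\alpha=b+\mu p^v$. Then $\|\alpha\|_1\le1-\mu/2$, and $S^+(\alpha)$ contains $X_v\cup\{z_1,\dots,z_\ell\}$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:budget}. Let $S=X_v\cup\{z_1,\dots,z_\ell\}$. Assign to each item $j\in X_v$ the term $c_j/t_j(X_v)$ of $f_\A(S)$. Assign to $z_s$ the terms with coefficients $w_{s-1}$ and $w_s$; for $s=1$ this includes the signal term, which is present because $v\in\A$.

By Lemma~\ref{lem:selector}(a), $t_j(X_v)\le\alpha_i$ for each item $j\in S_i$. Also $\alpha_1,\alpha_2\ge\beta$. So for each action in $S$, its owner's share of the assigned terms covers its cost. Different actions of one agent are assigned different terms. When he drops a subset of his actions, their terms vanish and no other term increases. Hence he does not gain, and Observation~\ref{obs:stable} applies.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
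Let $S$ be an equilibrium of a feasible contract $\alpha$, with $f_\A(S)>0$. Then $S$ contains $z_1,\dots,z_\ell$, its items cover exactly one leaf, and that leaf is accepted.
\end{lemma}

\begin{proof}
We repeatedly use that the owner's share of the marginal reward of a selected action must cover its cost.

Since the reward is positive, $S$ contains some $z_s$. If $s<\ell$ and $z_{s+1}\notin S$, then $z_s$ has marginal at most $w_{s-1}$ and cost at least $5\beta w_{s-1}>w_{s-1}$, which is impossible. So the selected amplifier actions are exactly $z_s,\dots,z_\ell$ for some $s$. If $s=\ell$, then $z_\ell$ has marginal $G(S)\le\Delta w_{\ell-1}<c(z_\ell)$. Hence $s<\ell$.

Suppose that $s>1$ or $\chi_\A(X)=0$. Then $z_s$ has marginal $w_s$ and cost $\beta(1+8\Delta)w_s$, so its owner's share is at least $\beta(1+8\Delta)$. The marginal of $z_{s+1}$ is at most $(1+\Delta)(w_s+w_{s+1})$, where the factor $1+\Delta$ accounts for $G$ when $s+1=\ell$. So its owner, who is a different agent, has share at least $\beta(1-\Delta)$. The two shares sum to at least
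\[
\beta(2+7\Delta)\ge(1-\Delta)(1+\tfrac72\Delta)>1,
\]
a contradiction. Therefore $s=1$ and $\chi_\A(X)=1$. The marginals of $z_1$ and $z_2$ are now $w_0+w_1$ and $w_1+w_2$, so $\alpha\ge b$.

Next, let $j\in X\cap T_i$ and write $t=t_j(X)$. By~\eqref{eq:marginal}, $\alpha_i(c_j/t+\delta M\eta^j)\ge c_j$. If $\alpha_i\le t$, then $\alpha_it\le(b_i+\Delta)^2$, and multiplying the previous inequality by $t/c_j$ gives $\alpha_i+\delta M\Delta\ge t$. As $\delta M\Delta=\mu/(4n)$, in either case
\[
\alpha_i\ge b_i+\mu\theta_j(X)-\frac{\mu}{4n}.
\]
If $X$ covered two leaves, Lemma~\ref{lem:selector}(b) and~\eqref{eq:budget} would give $\|\alpha\|_1\ge1+\mu/4$. So $X$ covers at most one leaf. Since $\chi_\A(X)=1$, it covers an accepted one.
\end{proof}

We normalize by dividing rewards and costs by $2w_{\ell-1}$. The two lemmas show that $\OPT=0$ when $\A=\emptyset$, and that otherwise
\begin{equation}\label{eq:opt}
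\OPT\ge\frac\mu2\cdot\frac12=\frac{\Delta}{4N}.
\end{equation}

\begin{proposition}\label{prop:hidden}
Suppose the selector has $\Lambda\ge2$ leaves. For every randomized algorithm making at most $q$ value queries, there is a leaf $v$ such that the algorithm succeeds on $f_{\{v\}}$ with probability at most $(q+1)/\Lambda$.
\end{proposition}

\begin{proof}
Fix the random bits and run the algorithm on $f_\emptyset$. For each queried set, and for the returned profile, mark a leaf if it is the only leaf that this set covers. At most $q+1$ leaves are marked.

The functions $f_{\{v\}}$ and $f_\emptyset$ differ only on sets that cover $v$ and no other leaf. So if $v$ is unmarked, the algorithm has the same execution and output on $f_{\{v\}}$. By Lemma~\ref{lem:sound}, this output does not succeed. Averaging over the random bits and a uniformly random leaf proves the claim.
\end{proof}

\subsection{The Lower Bound in the Number of Actions}\label{sec:product}

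\begin{proof}[Proof of Theorem~\ref{thm:actions}]
Take nonempty sets of agents $A_1,\dots,A_k$. Let $h_r=\lfloor|A_r|/2\rfloor$ and $\nu_r=\prod_{r'>r}(h_{r'}+1)$, and set $N=\nu_0$. Give each node $v$ of depth $r-1$ one child for every $h_r$-element set $H\subseteq A_r$, with label $p^v+\nu_r\mathbf 1_H$.

Since $h_r\nu_r=\nu_{r-1}-\nu_r$, every label at depth $r$ has norm $N-\nu_r$. The maximum of two sibling labels has at least $\nu_r$ more. So this tree is a selector. It has $\prod_r\binom{|A_r|}{h_r}$ leaves, and agent $i$ has at most one item for each $r$ with $i\in A_r$.

Use the short amplifier, which reserves two actions each of agents 1 and 2. Actions left unused get a positive cost and no effect on the reward. The three bounds follow from Proposition~\ref{prop:hidden} with the choices below; the claim is trivial if there is only one leaf.
\begin{enumerate}
\item The agents other than 1 have $m-m_1-2$ unreserved actions, and agent 1 has at least as many. For each such action, of agent $i$ say, use one set $A_r=\{1,i\}$.
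\item Use $m/n-2$ copies of $[n]$.
\item Let $A_r$ consist of the agents with at least $r$ unreserved actions. Then $k\le m_1$ and $\sum_r|A_r|=m-4$. Now use $\binom{a}{\lfloor a/2\rfloor}\ge2^a/(2\sqrt a)$.\qedhere
\end{enumerate}
\end{proof}

The two-agent construction has three further consequences.

\begin{corollary}\label{cor:two}
Let $n=2$ and $m_2\ge3$.
\begin{enumerate}
\item[(a)] Some instance has $2^{m_2-2}$ distinct greatest equilibria at feasible contracts.
\item[(b)] The bound $\Lambda=2^{m_2-2}$ of Theorem~\ref{thm:actions} holds even for instances with at most two feasible critical contracts.
\item[(c)] Suppose that $f$ is given by a circuit. Under the Strong Exponential Time Hypothesis~\cite{IP01}, there is no $\gamma>0$ such that whether $\OPT>0$ can be decided in time $2^{(1-\gamma)m/2}$ times a polynomial in the input size.
\end{enumerate}
\end{corollary}

\begin{proof}
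Here the items form $k=m_2-2$ pairs, and a leaf picks one item from each pair.

For~(a), accept all leaves. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $S^+(b+\mu p^v)$ covers $v$ and no other leaf.

For~(b), note that a set of items strictly containing $X_v$ covers two leaves. Also, an equilibrium with zero reward is empty, because costs are positive. So at feasible contracts, the only possible equilibria of $f_{\{v\}}$ are $\emptyset$ and $X_v\cup\{z_1,\dots,z_4\}$.

For~(c), identify the leaves with the assignments of a CNF formula on $k$ variables, and accept the satisfying ones. The thresholds and the covered leaves are determined pair by pair, so $f_\A$ has a polynomial-size circuit. The instance has $m=2k+4$ actions, and $\OPT>0$ exactly when the formula is satisfiable.
\end{proof}

The exact algorithm of~\cite{EFMS26} is polynomial in the number of critical contracts in the whole cube $[0,1]^n$. Part~(b) shows that this count cannot be restricted to feasible contracts.

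\subsection{The Lower Bound in the Accuracy}\label{sec:digits}

By~\eqref{eq:opt}, the long amplifier gives $\OPT\ge1/(128N)$. We therefore want a selector whose leaves are a constant fraction of all integer vectors of norm $N-1$, and which uses few items. We reveal these vectors from their most significant digits down, pausing only at positions where adding the coordinates produces no carry.

\begin{lemma}\label{lem:digits}
Fix $n\ge2$. For every $k\ge2$ there is a selector of resolution $N=n^k$ with $\poly(k)$ items and at least $\frac12(N/n)^{n-1}$ leaves.
\end{lemma}

\begin{proof}
Let $Q=\{a\in\mathbb Z_{\ge0}^n:\|a\|_1=N-1\}$. For $a\in Q$ and $0\le s\le k$, obtain $a^{[s]}$ by rounding each coordinate down to a multiple of $n^s$. Call $s$ a \emph{checkpoint} of $a$ if $\|a^{[s]}\|_1=N-n^s$. Both $0$ and $k$ are always checkpoints. Suppose that $s$ is a checkpoint of $a$ and that $e\in Q$ satisfies $e\ge a^{[s]}$. Then $e-a^{[s]}$ is nonnegative and has norm $n^s-1$, so
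\begin{equation}\label{eq:laminar}
e^{[s']}=a^{[s']}\quad\text{for all }s'\ge s.
\end{equation}

Let $g=\lceil n^{n-1}\ln(2k)\rceil$. Call $a$ \emph{good} if its consecutive checkpoints differ by at most $g$. For each good $a$, list the vectors $a^{[s]}$ at its checkpoints in decreasing order of $s$, and repeat the last entry until the list has length $k+1$. Our tree is the prefix tree of these lists, with each node labeled by its last entry. It has one leaf per good vector.

\emph{The tree is a selector.} The first two conditions of Definition~\ref{def:selector} are immediate. Consider distinct siblings with labels $a^{[s]}$ and $\tilde a^{[\tilde s]}$, whose parent has norm $N-n^{s_0}$. Then $s_0>0$, and $s$ and $\tilde s$ are the largest checkpoints below $s_0$ of $a$ and $\tilde a$, respectively. If the maximum of the two labels had norm at most $N-1$, some $e\in Q$ would dominate both. By~\eqref{eq:laminar}, both $s$ and $\tilde s$ would be the largest checkpoint of $e$ below $s_0$, and both labels would equal $e^{[s]}$. This is a contradiction.

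\emph{There are few items.} An edge raises a coordinate by a number $d\cdot n^s$ with $d<n^g$ and $s<k$. So there are at most $nk^2n^g$ items, which is $\poly(k)$ for fixed $n$.

\emph{There are many leaves.} Draw $a_1,\dots,a_{n-1}$ independently and uniformly from $\{0,\dots,n^{k-1}-1\}$, and choose $a_n$ so that $a\in Q$. For $1\le s<k$, let $E_s$ be the event that $a_1,\dots,a_{n-1}$ all have digit zero in position $n^{s-1}$ of their base-$n$ expansions. On $E_s$, their residues modulo $n^s$ sum to less than $n^s$. The sum of all $n$ residues is then at most $2n^s-2$ and is congruent to $-1$, so it equals $n^s-1$. Thus $s$ is a checkpoint.

The events $E_s$ are independent, and each has probability $n^{-(n-1)}$. If $a$ is not good, then $g$ consecutive events fail. This has probability at most $k(1-n^{-(n-1)})^g\le1/2$. Hence at least half of the $(N/n)^{n-1}$ possible draws are good.
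\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
For small $\eps$, take the largest $k$ such that $N=n^k$ satisfies $1/(128N)>\eps$. Then $N\ge1/(128n\eps)$. Combine Lemma~\ref{lem:digits} with the long amplifier. The instances have $M+\ell=\poly(\log(1/\eps))$ actions, and each $f_{\{v\}}$ has $\OPT>\eps$. An algorithm with additive error $\eps$ must therefore succeed. Proposition~\ref{prop:hidden} gives $q+1\ge\frac13(N/n)^{n-1}=\Omega(\eps^{-(n-1)})$.
\end{proof}

\section{Matching Algorithms}

\subsection{Enumerating the Actions of All but One Agent}

\begin{theorem}\label{thm:enumerate}
Every instance has $K\le(m_1+1)2^{m-m_1}$, and an optimal solution can be found with $2^{m-m_1}\poly(m)$ value queries. For $1\le r\le2^{m-m_1}$, a randomized algorithm finds one with probability at least $r/2^{m-m_1}$ using $r\cdot\poly(m)$ queries.
\end{theorem}

\begin{proof}
For each $Y\subseteq T\setminus T_1$, compute agent 1's chain of greatest best responses to $Y$. Adding $Y$ to each set in the chain gives at most $m_1+1$ candidate profiles. Every greatest equilibrium is a candidate, which bounds $K$.

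For a candidate $S$, check whether each $S_i$ occurs in agent $i$'s chain against $S_{-i}$. If so, record $S$ with the least shares at which this happens. Also record $(0,S^+(0))$. Every record is a solution, and $(\crit(S),S)$ is recorded for every greatest equilibrium $S$. So the best record is optimal. For the last claim, process only $r$ distinct sets $Y$, chosen uniformly at random.
\end{proof}

\subsection{Additive Approximation}

\begin{theorem}\label{thm:additive}
For fixed $n$, a solution of utility at least $\OPT-\eps$ can be found deterministically with $\eps^{-(n-1)}\poly(m,\log(1/\eps))$ value queries.
\end{theorem}

\begin{proof}
As in~\cite{EFMS26}, consider the feasible contracts on the grid of step $1/\lceil n/\eps\rceil$, and round an optimal contract up to the grid. If the result is feasible, it loses at most $\eps$, because $S^+$ only grows and $f\le1$. Otherwise $\OPT\le\eps$, and the zero contract suffices. So it is enough to find the best feasible grid contract.

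Fix $\alpha_2,\dots,\alpha_n$, in one of $O(\eps^{-(n-1)})$ ways. As $\alpha_1$ increases, $S^+(\alpha)$ runs through a chain of at most $m+1$ sets. Binary search finds the first grid point giving each of them, using $O(m\log(n/\eps))$ evaluations of $S^+$ in total. One of these points is best on this line.
\end{proof}

\subsection{Optimization in Time Linear in the Number of Critical Contracts}

\begin{theorem}\label{thm:linear}
Suppose that costs and rewards are rationals of at most $L$ bits. A deterministic algorithm, given $L$ but not $K$, finds an optimal solution in time $(2n)^nK\cdot\poly(n,m,L)$. For every fixed $n\ge2$, any finite approximation requires $\Omega(K/m)$ value queries in the worst case.
\end{theorem}

\begin{proof}
A nonzero critical share is a cost difference divided by a reward difference, so its denominator is at most $D=2^{(m+2)L}$. Distinct critical shares therefore differ by at least $D^{-2}$.

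We subdivide $[0,1]^n$ dyadically. At a cube with lower corner $x$, upper corner $y$ and side $h$, compute $S=S^+(y)$ and $\gamma=\crit(S)\le y$, and record $(\gamma,S)$. Stop at this cube if $\|\gamma\|_1\le\|x\|_1$ or $h<D^{-2}$. Otherwise split it into $2^n$ cubes and recurse. Return the best record.

Let $(\alpha^*,S^*)$ be an optimal solution whose contract is feasible and critical. Some cube at which we stop contains $\alpha^*$. At this cube $S\supseteq S^+(\alpha^*)\supseteq S^*$, so $f(S)\ge f(S^*)$. We claim that also $\|\gamma\|_1\le\|\alpha^*\|_1$. Under the first stopping rule this follows from $x\le\alpha^*$. Under the second, $\gamma_i\le y_i<\alpha_i^*+D^{-2}$ forces $\gamma_i\le\alpha_i^*$ for all $i$. Thus this record is optimal.

If a cube is split, then $y\ge\gamma$ and $\|y-\gamma\|_1<nh$. For given $\gamma$ and $h$, each coordinate of $y$ has at most $n$ possible values. So at most $n^nK$ cubes are split at each of the $O(mL)$ levels, which gives the running time.

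For the lower bound, take the two-agent instances of Theorem~\ref{thm:actions} with $m_1=m_2$, and add agents whose actions are costly and have no effect. They require $\Omega(2^{m_2})$ queries. By Theorem~\ref{thm:enumerate}, applied before adding these agents, they have $K\le(m_1+1)2^{m_2}$.
\end{proof}

\section{Graph-Based Rewards}

In this section the two agents own the two sides of a bipartite graph with nonnegative edge weights, and $f(S)$ is the total weight of the edges with both endpoints in $S$. Given the other agent's choice, an agent's utility is additive over his own vertices.

\begin{theorem}\label{thm:graph}
For two agents with such a reward, deciding whether $\OPT>0$ is NP-hard. Under the Exponential Time Hypothesis, it cannot be done in time $2^{o(m)}\poly(L)$.
\end{theorem}

We reduce from \textsc{Subset Sum}, with positive integers $a_1,\dots,a_k$ of total $W$ and a target $1\le\tau\le W-1$. Write $a(J)=\sum_{j\in J}a_j$, and set $\tau_1=W-\tau$ and $\tau_2=\tau$.

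\paragraph{Construction.}
Agent 1 owns $u_\star,u_0,u_1,\dots,u_k$, and agent 2 owns $v_\star,v_0,v_1,\dots,v_k$. We call $u_\star,v_\star$ the \emph{anchors} and $u_0,v_0$ the \emph{verifiers}. Let
\[
\omega_j=2^j\cdot8W\quad(j\in[k]),\qquad C=\sum_{j=1}^k\omega_j,\qquad Z=2C^2+2+C,\qquad \kappa=\frac{Z-1}{4}.
\]
Each vertex has a \emph{size} $\omega(\cdot)$. It is $C^2$ for the anchors, $1$ for the verifiers, and $\omega_j$ for $u_j$ and $v_j$. Every pair $u,v$ on opposite sides is joined by an edge of weight $\omega(u)\omega(v)$, with two modifications for each $j\in[k]$. The edge $u_jv_j$ is removed, and the edges $u_0v_j$ and $v_0u_j$ each receive an additional weight $8a_j$. A vertex costs $\kappa$ times its size, except that
\[
c(u_0)=\kappa+4\tau_1-2,\qquad c(v_0)=\kappa+4\tau_2-2 .
\]
For a profile $S$, let $x$ and $y$ be the total sizes of $S_1$ and $S_2$. Since $x,y\le C^2+C+1$, $\kappa>C^2/2$ and $C\ge16W$, whenever $x,y>0$ we have
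\begin{equation}\label{eq:half}
\frac\kappa x,\ \frac\kappa y\ \ge\ \frac12-\frac{C+1}{2C^2}\ \ge\ \frac12-\frac1{8W}.
\end{equation}

\begin{lemma}[Completeness]\label{lem:graph-complete}
If $a(J)=\tau$ for some $J\subseteq[k]$, then $\OPT>0$.
\end{lemma}

\begin{proof}
Let $S$ consist of the anchors, the verifiers, the $u_j$ with $j\in J$, and the $v_j$ with $j\notin J$. Then $x+y=Z$ and $|x-y|\le C$. Offer $\alpha=(\kappa/y,\kappa/x)$. Since $4xy\ge Z^2-C^2>Z^2-Z=4\kappa Z$, the total share $\kappa Z/(xy)$ is less than one.

Each $u\in S_1$ has marginal at least $\omega(u)y$, so the payment covers its cost if $u\ne u_0$. For $u_0$, inequality~\eqref{eq:half} gives $\alpha_1(y+8\tau_1)\ge\kappa+4\tau_1-1>c(u_0)$. The same holds for agent 2. By Observation~\ref{obs:stable}, $S^+(\alpha)\supseteq S$, so the reward is positive.
\end{proof}

\begin{lemma}[Soundness]\label{lem:graph-sound}
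If $\OPT>0$, then $a(J)=\tau$ for some $J\subseteq[k]$.
\end{lemma}

\begin{proof}
Let $S\ne\emptyset$ be an equilibrium of a contract with $\alpha_1+\alpha_2<1$. We use throughout that $1/x'+1/y'\ge4/(x'+y')$ for positive $x',y'$.

\emph{Both anchors are selected.} A vertex $u\in S_1$ has marginal at most $\omega(u)y+8W$ and cost at least $\kappa\omega(u)$. Hence $y\ge\kappa-8W>C+1$, which forces $v_\star\in S$. Symmetrically, $S_2\ne\emptyset$ forces $u_\star\in S$. The anchors require $\alpha_1\ge\kappa/y$ and $\alpha_2\ge\kappa/x$. Thus $x+y>4\kappa=Z-1$, and by integrality $x+y\ge Z$.

\emph{No pair $u_j,v_j$ with $j\in[k]$ is selected together.} Otherwise, take the largest such $j$. Then
\[
x+y\le Z+\sum_{l=1}^j\omega_l=Z+2\omega_j-16W .
\]
Let $x'=x-\omega_j+\frac12$ and $y'=y-\omega_j+\frac12$, so that $x'+y'\le4\kappa$. As $8a_j\le\omega_j/2$, the marginals of $u_j$ and $v_j$ are at most $\omega_jy'$ and $\omega_jx'$. This gives $\alpha_1+\alpha_2\ge\kappa/y'+\kappa/x'\ge1$, a contradiction.

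It follows that $x+y=Z$, and that $S$ contains both verifiers and exactly one vertex of each pair. Let $J=\{j\in[k]:u_j\in S\}$.

\emph{The sum is correct.} Suppose that $a(J)>\tau$. Then $u_0$ has marginal $y+8(W-a(J))\le y+8\tau_1-8$. By~\eqref{eq:half}, $\alpha_1<1-\kappa/x\le\frac12+\frac1{8W}$, so $\alpha_1(8\tau_1-8)\le4\tau_1-3$. Covering $c(u_0)$ therefore requires $\alpha_1y\ge\kappa+1$, and
\[
\alpha_1+\alpha_2\ge\frac\kappa y+\frac\kappa x+\frac1y\ge\frac{4\kappa+1}{Z}=1,
\]
a contradiction. The case $a(J)<\tau$ is symmetric, using $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The construction takes polynomial time and has $m=2k+4$ actions. After dividing rewards and costs by the total edge weight, Lemmas~\ref{lem:graph-complete} and~\ref{lem:graph-sound} give NP-hardness.

The textbook reduction from 3-SAT to \textsc{Subset Sum} produces a number of integers that is linear in the number of variables and clauses. By the sparsification lemma~\cite{IPZ01}, an algorithm with running time $2^{o(m)}\poly(L)$ would therefore contradict the Exponential Time Hypothesis.
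\end{proof}

\end{document}
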